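\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsfonts, enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bGm}{\mathbb G_m}
\newcommand{\affl}{\mathbb A^1}
\newcommand{\prl}{\mathbb P^1}
\newcommand{\HH}{\mathbf H}
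\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rM}{\widetilde M}

\begin{document}

\title{Compact motivic infinite loop spaces and 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\prl$-infinite loop spaces that are compact motivic spaces are classified
over any algebraically closed subfield $k\subset\bC$.
They are the spaces $F\times[A/\Lambda]$, where $F$ is a finite abelian group
and $\Lambda\to A$ is a Deligne 1-motive.
This is a motivic form of Hubbuck's torus theorem.

In particular, a strictly $\affl$-invariant sheaf with framed transfers is compact
as a motivic space if and only if it is isomorphic to $F\times A/\Lambda$,
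with $A$ a semi-abelian variety and $\Lambda\subset A(k)$ a free subgroup of finite rank.
For sheaves with framed transfers, this answers Asok's question on the classification
of compact strongly $\affl$-invariant sheaves of groups.
\end{abstract}

\maketitle

\section{Introduction.}

In this article we determine the motivic infinite loop spaces that are compact.
A motivic space is compact if it is a retract of a finite homotopy colimit of smooth schemes.
It is an infinite loop space if it has the form $\Omega^\infty E$ for a $\prl$-spectrum $E$.
The discrete infinite loop spaces are the degree zero parts of Morel's homotopy modules.
Equivalently, they are the strictly $\affl$-invariant sheaves that admit framed transfers
(see \cite{BY}).
This class contains the homotopy invariant sheaves with Voevodsky's transfers
and all homotopy sheaves of motivic spectra.

Asok \cite[Question 22]{As} asks for a classification of compact strongly $\affl$-invariant
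sheaves of groups. He proposes two meanings of ``compact'' \cite[Remark 23]{As},
and we use the first, that the underlying motivic space is compact.
Finite groups and semi-abelian varieties are the evident examples, but there are others.
If $q\in k^*$ is not a root of unity, then the sheaf $\bGm/q^{\bZ}$ is the mapping torus
of multiplication by $q$ on $\bGm$, so it is compact.
More generally, every 1-motive $u\colon\Lambda\to A$ in the sense of Deligne \cite{De}
defines a compact infinite loop space, the quotient stack $[A/\Lambda]$.
The main result says that, up to a finite group of components, nothing else occurs.

\begin{theorem}[theorem \ref{th:main}]\label{th:intr:main}
Let $k\subset\bC$ be an algebraically closed field and $E\in\SH(k)$.
The motivic space $\Omega^\infty E$ is compact if and only if it is equivalent to
$F\times[A/\Lambda]$ for a finite abelian group $F$ and a 1-motive $\Lambda\to A$.
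In this case the 1-motive is unique, and $[A/\Lambda]$ is equivalent as a group
to the identity component of $\Omega^\infty E$.
\end{theorem}

\begin{theorem}[corollary \ref{cor:sheaves}]
A strictly $\affl$-invariant sheaf over $k$ that admits framed transfers
is a compact motivic space if and only if it is isomorphic to $F\times A/\Lambda$,
where $F$ is a finite abelian group, $A$ is a semi-abelian variety,
and $\Lambda\subset A(k)$ is a free subgroup of finite rank.
\end{theorem}

\begin{theorem}[corollary \ref{cor:varieties}]
A connected smooth variety over $k$ is a motivic infinite loop space
if and only if its Albanese morphism is a motivic equivalence.
\end{theorem}

We do not settle Asok's question for sheaves without transfers,
in particular for non-abelian ones, nor over other fields.
Remark \ref{rm:exotic} shows that over non-closed fields there are compact sheaves of groups
of a different kind.

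The topological prototype of theorem \ref{th:intr:main} is Hubbuck's theorem \cite{Hu}:
a connected finite complex with a homotopy commutative $H$-space structure
is homotopy equivalent to a torus (possibly a point).
On the motivic side, Ancona, Enright-Ward and Huber \cite{AEH} computed the rational motive
of a semi-abelian variety.
Orgogozo \cite{Or}, following Voevodsky, and Barbieri-Viale and Kahn \cite{BVK}
described the subcategory generated by 1-motives among all motives.
We use these results. We know of no earlier work that derives the structure of a 1-motive
from compactness.

Hubbuck's theorem and the derived Albanese functor give a homomorphism
$\varphi\colon\cG\to[A/\Lambda]$, where $\cG$ is the identity component of $\Omega^\infty E$,
whose Betti realization is a homotopy equivalence.
The difficulty is that Betti realization is not conservative.
For example, the sheaf $\bGm/\ell$ has contractible realization.
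So we study the fibres of $\varphi$ directly.
It is not even clear that they are compact, since the fibres of $A\to[A/\Lambda]$ are not
when $\Lambda\neq0$.
To overcome this we represent the first homology of $\cG$ by a graph of curves.
By means of transfers we extend a multiple of the map from this graph
to the 1-motive of the graph.
This trivializes $\varphi$ after a base change that preserves compactness.

Once the fibres are known to be compact, the proof rests on the following two statements.
Neither of them assumes commutativity or transfers.

\begin{theorem}[theorem \ref{th:group}]\label{th:intr:group}
Let $\cN$ be a compact group in motivic spaces over $k$ with contractible Betti realization.
Then $\Sigma^\infty_+\cN\simeq\one$ in $\SH(k)$.
\end{theorem}

\begin{theorem}[theorem \ref{th:sieve}]\label{th:intr:sieve}
Let $K/k$ be a finitely generated extension.
Let $\cP\subset\Spec K$ be a compact subobject of the final motivic space over $K$
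that has a point over a finite extension of $K$.
Then $\Sigma^\infty_+\cP\simeq\one$ in $\SH(K)$.
\end{theorem}

The first is proved by the self-duality of finite Hopf algebras.
This idea goes back to Browder \cite{Br} for finite $H$-spaces
and to Larson and Sweedler \cite{LS} in algebra.
The second combines the idempotence of such subobjects,
familiar from Voevodsky's \v Cech simplicial schemes \cite{Vo2},
with Morel's computation of $\pi_0$ of the motivic sphere \cite{Mo2}.

\subsection{Overview of the text}
Section \ref{sect:1mot} treats 1-motives as motivic spaces and recalls the results
on rational motives that we need.
Section \ref{sect:basechange} studies base change along surjections of 1-motives.
Section \ref{sect:constr} constructs maps from a compact infinite loop space to a 1-motive
and in the opposite direction.
Theorems \ref{th:intr:group} and \ref{th:intr:sieve} are proved in sections \ref{sect:group}
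and \ref{sect:sieve}.
Section \ref{sect:main} contains the classification.

\subsection{Notation}
The field $k$ is an algebraically closed subfield of $\bC$.
Except in remark \ref{rm:exotic}, $K$ is a finitely generated extension of $k$.
Smooth schemes are separated and of finite type.
We write $\HH(K)$, $\SH(K)$ and $\DM(K)$ for the $\infty$-categories of motivic spaces,
$\prl$-spectra and Voevodsky motives with integral coefficients.
The motive of $\cY\in\HH(K)$ is $M(\cY)$, and $\rM(\cY)$ is the reduced motive of a pointed space.
A group is a grouplike $E_1$-monoid. Commutative groups are written additively.

We use the following standard facts.
\begin{itemize}[leftmargin=15pt]
\item Compact motivic spaces are closed under finite products, finite colimits and retracts.
Compact objects of $\SH(K)$ and $\DM(K)$ are dualizable \cite{RO}.
\item Pullback along a morphism of motivic spaces commutes with motivic localization.
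In particular, colimits in $\HH(K)$ are universal \cite[Proposition 3.15]{Ho2}.
\item The base change $\cY\mapsto\cY_K$ is computed by filtered colimits over smooth models.
It preserves colimits and finite limits and commutes with $\Omega^\infty$
\cite[Appendix A]{Ho1}.
\item The Betti realization $\cY\mapsto|\cY|$, with $|X|=X(\bC)$,
preserves colimits and finite products.
There is a symmetric monoidal colimit-preserving realization $\DM(k)\to D(\bZ)$
sending $M(\cY)$ to the singular chain complex of $|\cY|$ \cite{Le}.
\end{itemize}
The symbol $H_i$, applied to a motivic space or a motive,
means the homology of its Betti realization.
We call $\cY$ \emph{geometrically connected} if $|\cY|$ is connected.

For a connected smooth variety $X$, we denote by $\Alb X$ its semi-abelian Albanese variety
\cite{Se}. The Albanese morphism is an isomorphism on $H_1(-;\bQ)$.
Hence a morphism from $X$ to a semi-abelian variety that is zero on $H_1$ is constant.
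Since any two $k$-points of $X$ lie on an irreducible curve, $\Alb X$ is generated by curves.
So $H_1(X;\bQ)$ is spanned by the images of $H_1(C;\bQ)$ for smooth affine curves $C\to X$.

\section{1-motives as motivic spaces}\label{sect:1mot}

\subsection{Components.}

\begin{lemma}\label{lm:components}
For a set $S$, regarded as a constant sheaf, and $\cY\in\HH(k)$ we have
$\Map(\cY,S)=\Map(\pi_0|\cY|,S)$.
The space $\cY$ is a coproduct of geometrically connected spaces indexed by $\pi_0|\cY|$.
\end{lemma}
\begin{proof}
Both sides of the equality take colimits in $\cY$ to limits.
They agree on smooth schemes because $k$ is algebraically closed.
So there is a canonical map $\cY\to\pi_0|\cY|$.
By universality of colimits, $\cY$ is the coproduct of its fibres,
and their realizations are the components of $|\cY|$.
\end{proof}

For a pointed $\cY$ we denote by $\cY^\circ$ the summand containing the base point.
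It is a pointed retract of $\cY$.
If $\cY$ is a group, then $\cY^\circ$ is the kernel of the homomorphism $\cY\to\pi_0|\cY|$.
We call it the \emph{identity component}.

\subsection{The space of a 1-motive.}

\begin{definition}
A \emph{1-motive} over $k$ is a homomorphism $u\colon\Lambda\to A(k)$,
where $\Lambda$ is a free abelian group of finite rank and $A$ is a semi-abelian variety.
Its \emph{space} is the Nisnevich quotient stack $L=[A/\Lambda]$,
where $\Lambda$ acts by translations.
We use the letter $L$ for both the 1-motive and its space.
\end{definition}

Constant Nisnevich sheaves have no higher cohomology on smooth schemes.
So for connected smooth $X$ the groupoid $L(X)$ is the action groupoid of $\Lambda$ on $A(X)$.
In particular, every map $X\to L$ lifts to $A$, and $L$ is $\affl$-invariant.
It is a commutative group in $\HH(k)$ with $\pi_0L=A/u(\Lambda)$,
and $\Omega L$ is the constant sheaf $\Ker u$.

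The complex $\Lambda\to A$, with $A$ in degree zero, consists of homotopy invariant sheaves
with transfers. By the cancellation theorem \cite{Vo1},
$L$ is the infinite loop space of the resulting motive.
The space $L$ is compact, being the colimit of the action of $\Lambda$ on $A$
over the finite complex $B\Lambda$.
Its realization is a torus, and there is an exact sequence
\begin{equation}\label{eq:H1}
0\to H_1(A)\to H_1(L)\to\Lambda\to0 .
\end{equation}
Explicitly, $H_1(L)=\{(v,\lambda)\in\Lie A_\bC\times\Lambda\colon\exp v=u(\lambda)\}$.
This is the lattice of Deligne's mixed Hodge structure of $L$,
and $H_1(A)$ is its part of negative weight \cite[10.1.3]{De}.

\begin{lemma}\label{lm:rigid}
Let $L$ be a 1-motive.
\begin{itemize}[leftmargin=15pt]
\item[1)] If $\cY$ is pointed and geometrically connected, then $\Map_*(\cY,L)$ is discrete
and injects into $\Hom(H_1(\cY),H_1(L))$.
\item[2)] Every pointed map from a geometrically connected group to $L$ is a homomorphism
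in a unique way.
\item[3)] If $L_1$ is a 1-motive, then pointed maps $L_1\to L$ are the same as morphisms
of 1-motives.
\end{itemize}
\end{lemma}
\begin{proof}
1) The space $\Map_*(\cY,L)$ is a group. Its loop space is $\Map_*(\cY,\Ker u)$,
which is trivial by lemma \ref{lm:components}. So it is discrete.
It remains to show that a pointed map $f$ that is zero on $H_1$ is null.

Let $L^c\subset L$ be the full subpresheaf of groupoids spanned by the locally constant
morphisms to $A$. Thus $L^c(X)=L(k)$ for connected $X$.
For any $X\to\cY$, a lift $X\to A$ of the composite with $f$ is zero on $H_1$ by \eqref{eq:H1},
so it is locally constant. Hence $f$ factors through $L^c$.

The natural map $L^c(X)\to\Map(|X|,L(k))$ is an inclusion of components.
Passing to the limit over all $X\to\cY$, we see that the same holds for
$\Map_*(\cY,L^c)\to\Map_*(|\cY|,L(k))$.
The target is the set $\Hom(\pi_1|\cY|,\Ker u)$.
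Finally, $\Ker u=\pi_1L(k)$ injects into $H_1(L)$,
because its composite with $H_1(L)\to\Lambda$ is the inclusion.
So $f$ is null.

2) Let $f\colon\cG\to L$ be pointed and let $\mu$ be the multiplication of $\cG$.
The maps $f\mu$ and $f\,pr_1+f\,pr_2$ agree on $H_1(\cG\times\cG)$,
so they are homotopic by 1).
All spaces $\Map_*(\cG^n,L^m)$ are discrete,
so the higher coherence data exist and are unique.

3) Write $L_1=[A_1/\Lambda_1]$.
A map $L_1\to L$ is a $\Lambda$-torsor on $L_1$ with an equivariant map to $A$.
On $A_1$ the torsor is trivial, and the base point determines a trivialization.
So a pointed map consists of a homomorphism $\psi_\Lambda\colon\Lambda_1\to\Lambda$
and a morphism $\psi_A\colon A_1\to A$ such that
$$\psi_A(0)=0,\qquad \psi_A(a+u_1(\lambda))=\psi_A(a)+u(\psi_\Lambda(\lambda)).$$
A morphism of semi-abelian varieties that preserves the origin is a homomorphism.
The claim follows.
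\end{proof}

\subsection{Rational motives.}\label{ssect:rational}

For a commutative group $\cG$ in $\HH(k)$ put
$$\cG_\bQ=\colim(\cG\xrightarrow{2}\cG\xrightarrow{3}\cG\xrightarrow{4}\cdots).$$
The functor $\Omega^\infty$ commutes with filtered colimits,
so $\Omega^\infty(E_\bQ)=(\Omega^\infty E)_\bQ$.
For a 1-motive $L$ let $M_1(L)\in\DM(k,\bQ)$ be the cone of $\Lambda_\bQ\to A_\bQ$.
Then $\Omega^\infty M_1(L)=L_\bQ$.
Let $\cD\subset\DM(k,\bQ)$ be the thick subcategory generated by the motives of smooth curves.
We need four known results.
\begin{itemize}[leftmargin=25pt]
\item[(R1)] Since $-1$ is a square in $k$, the functor $\SH(k)_\bQ\to\DM(k,\bQ)$
is an equivalence (Morel; see \cite[Section 16]{CD}).
\item[(R2)] The Betti homology of $M_1(L)$ is concentrated in degree one,
and the tautological map $\rM(L)_\bQ\to M_1(L)$ is an isomorphism on $H_1$.
For $\Lambda=0$ this is contained in \cite{AEH}, and the general case follows from \eqref{eq:H1}.
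\item[(R3)] The functor $M_1$ extends to an equivalence between $\cD$ and the bounded
derived category of the abelian category of 1-motives up to isogeny \cite{Or}.
\item[(R4)] The inclusion of $\cD$ into the effective compact rational motives
has a triangulated left adjoint $\LAlb$.
For smooth $X$ the unit $M(X)_\bQ\to\LAlb M(X)_\bQ$ is an isomorphism on $H_i$ for $i\leq1$.
Indeed, in these degrees it is given by $X\to\pi_0X$ and by the Albanese morphism
\cite[Theorem 6.2.1 and Section 9.2]{BVK}.
\end{itemize}
The functor $H_1(-;\bQ)$ is exact and faithful on 1-motives up to isogeny.
So (R2) and (R3) give the following by truncation.

\begin{lemma}\label{lm:truncation}
Let $D\in\cD$ satisfy $H_i(D)=0$ for $i\leq0$.
Then there are a 1-motive $L$ and a map $D\to M_1(L)$ that is an isomorphism on $H_1$.
If also $H_i(D)=0$ for $i\geq2$, this map is an equivalence.
\end{lemma}

\section{Base change along surjections of 1-motives}\label{sect:basechange}

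Call a morphism of 1-motives $\psi\colon L_1\to L$ \emph{surjective}
if it is surjective on $H_1(-;\bQ)$.
Then $\psi_\Lambda$ has finite cokernel by \eqref{eq:H1}.
Morphisms of mixed Hodge structures are strict for the weight filtration,
so $\psi_A$ is surjective too.
Hence $\psi_A$ is smooth, and $A_1(\bC)\to A(\bC)$ is a fibre bundle.

\begin{proposition}\label{prop:basechange}
Let $\psi\colon L_1\to L$ be a surjective morphism of 1-motives.
\begin{itemize}[leftmargin=15pt]
\item[1)] For any compact $\cY\in\HH(K)$ and any map $\cY\to L_K$,
the space $\cY\times_{L_K}L_{1,K}$ is compact.
\item[2)] For any $\cY\in\HH(k)$ and any map $\cY\to L$,
the canonical map from $|\cY\times_LL_1|$ to the homotopy fibre product
$|\cY|\times_{|L|}|L_1|$ is an equivalence.
\end{itemize}
\end{proposition}
\begin{proof}
We omit the subscript $K$.
If $\cY$ is a retract of a finite colimit of smooth schemes,
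then the retraction makes this colimit a space over $L$, and $\cY$ is its retract over $L$.
Colimits are universal both in motivic spaces and in spaces.
So in both parts we may assume that $\cY=X$ is a connected smooth scheme.

Lift the given map to $f\colon X\to A$.
For $\lambda\in\Lambda$ let $X_\lambda$ be the pullback of $\psi_A$ along $f+u(\lambda)$.
It is a smooth scheme, and $X\times_LA_1=\coprod_{\lambda\in\Lambda}X_\lambda$.
The space $X\times_LL_1$ is the homotopy quotient of this coproduct by $\Lambda_1$,
which permutes the summands through $\psi_\Lambda$. Therefore
\begin{equation}\label{eq:pullback}
X\times_LL_1\simeq\coprod_{\lambda\in\Lambda/\psi_\Lambda(\Lambda_1)}
\big[X_\lambda/\Ker\psi_\Lambda\big].
\end{equation}
The coproduct is finite and $\Ker\psi_\Lambda$ is free abelian of finite rank. This proves 1).

The spaces $|L|$ and $|L_1|$ are the homotopy quotients of $A(\bC)$ and $A_1(\bC)$.
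So the same computation describes $|X|\times_{|L|}|L_1|$,
with $X_\lambda$ replaced by the homotopy pullback of $A_1(\bC)\to A(\bC)$ along $f+u(\lambda)$.
Since $A_1(\bC)\to A(\bC)$ is a fibre bundle, this homotopy pullback is $X_\lambda(\bC)$.
This proves 2).
\end{proof}

\begin{lemma}\label{lm:isogeny}
Let $L$ be a 1-motive and $T\subset H_1(L)$ a subgroup of finite index.
There is a morphism of 1-motives $L'\to L$ that identifies $H_1(L')$ with $T$.
If $\cY$ is pointed and geometrically connected,
then every pointed map $\cY\to L$ that sends $H_1(\cY)$ into $T$
lifts to a pointed map $\cY\to L'$.
\end{lemma}
\begin{proof}
Let $A'\to A$ be the isogeny with $H_1(A')=T\cap H_1(A)$,
and let $\Lambda'$ be the image of $T$ in $\Lambda$.
For $(v,\lambda)\in T$ put $u'(\lambda)=\exp_{A'}(v)$. This depends only on $\lambda$.
It is a $k$-point, since it lies over the $k$-point $u(\lambda)$ under a finite morphism.
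The 1-motive $L'$ defined by $u'$ has $H_1(L')=T$.

By \eqref{eq:pullback}, for a smooth $X\to L$ the space $X\times_LL'$ is a finite \'etale cover
of $X$. Its sections are the same as the continuous sections on complex points.
Together with proposition \ref{prop:basechange} this shows that
$$\Map(\cY,L')\simeq\Map(\cY,L)\times_{\Map(|\cY|,|L|)}\Map(|\cY|,|L'|)$$
for smooth schemes $\cY$. Both sides take colimits to limits, so it holds for all $\cY$,
and then also for pointed maps.
The last claim now follows from the lifting criterion for the covering $|L'|\to|L|$.
\end{proof}

\section{Constructions of maps to and from 1-motives}\label{sect:constr}

\begin{lemma}\label{lm:torus}
Let $\cG\in\HH(k)$ be a compact, geometrically connected, homotopy commutative group.
Then $|\cG|$ is homotopy equivalent to a torus.
\end{lemma}
\begin{proof}
The space $|\cG|$ is a connected, finitely dominated, homotopy commutative $H$-space.
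Let $|\cG|\to(S^1)^r$ classify the maximal free quotient of its fundamental group,
and let $W$ be the homotopy fibre.
Multiplying loops gives a section of this map, so $|\cG|\simeq W\times(S^1)^r$.
Thus $W$ is finitely dominated and has finite fundamental group.

The universal cover of $W$ is therefore finitely dominated and simply connected,
so it has the homotopy type of a finite complex.
It is also the universal cover of $|\cG|$, so it is a homotopy commutative $H$-space.
By Hubbuck's theorem \cite{Hu} it is contractible.
Hence $W$ is a finitely dominated classifying space of a finite group,
and this group must be trivial.
\end{proof}

\begin{proposition}\label{prop:phi}
For $\cG$ as in lemma \ref{lm:torus} there are a 1-motive $L$ and a homomorphism
$\varphi\colon\cG\to L$ such that $|\varphi|$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
Consider the compact spaces $\cY$ for which $M(\cY)_\bQ\to\LAlb M(\cY)_\bQ$
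is an isomorphism on $H_i$ for all $i\leq1$.
This class contains the smooth schemes by (R4).
It is closed under retracts, and under pushouts by the five lemma.
So it contains $\cG$.

Lemma \ref{lm:truncation}, applied to $\LAlb\rM(\cG)_\bQ$, now gives a map
$\rM(\cG)_\bQ\to M_1(L)$ that is an isomorphism on $H_1$.
Its adjoint is a pointed map $\cG\to L_\bQ$.
Since $\cG$ is compact, a positive multiple of this map comes from a pointed map
$\varphi\colon\cG\to L$.
By (R2), $\varphi$ is an isomorphism on $H_1(-;\bQ)$.

By lemma \ref{lm:torus} the group $H_1(\cG)$ is torsion free,
so $\varphi$ identifies it with a subgroup of finite index in $H_1(L)$.
By lemma \ref{lm:isogeny} we may change $L$ so that this index is one.
Then $|\varphi|$ is a map of tori that is bijective on fundamental groups,
hence an equivalence.
It is a homomorphism by lemma \ref{lm:rigid}.
\end{proof}

\begin{definition}
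A \emph{graph of curves} is a motivic space obtained from a finite disjoint union
of smooth connected affine curves by attaching finitely many simplicial edges at $k$-points.
\end{definition}

A graph of curves $\Gamma$ is compact, $M(\Gamma)_\bQ$ lies in $\cD$,
and $|\Gamma|$ has the homotopy type of a finite graph.
If $\Gamma$ is pointed and geometrically connected,
then lemma \ref{lm:truncation} gives $\rM(\Gamma)_\bQ\simeq M_1(L_1)$ for a 1-motive $L_1$.

\begin{lemma}\label{lm:graph}
Let $\cY\in\HH(k)$ be pointed, compact and geometrically connected.
There are a pointed geometrically connected graph of curves $\Gamma$
and a pointed map $\gamma\colon\Gamma\to\cY$ that is surjective on $H_1(-;\bQ)$.
\end{lemma}
\begin{proof}
Present the presheaf $\cY$ by a simplicial presheaf $X_\bullet$
whose terms are coproducts of smooth schemes.
The base point is represented by a $k$-point of $X_0$,
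and $|\cY|$ is the realization of the simplicial space $X_\bullet(\bC)$.

Suppose we are given finitely many smooth connected affine curves mapping to $X_0$,
and finitely many $k$-points of $X_1$ together with lifts of their two faces to these curves.
These data define a graph of curves with a map to $\cY$.
Degenerate points of $X_1$ are allowed,
so two points of the curves with the same image in $X_0$ can be joined by an edge.

Every class in $H_1(\cY;\bQ)$ is represented by a linear combination of paths in $X_0(\bC)$
and edges $\{y\}\times\Delta^1$ with $y\in X_1(\bC)$.
Moving each $y$ within its component, we may assume that all the points $y$
and all the endpoints of the paths are $k$-points.
The two endpoints of such a path lie on the image of a smooth connected affine curve.
So the path is homologous to a path on that curve plus a loop in $X_0(\bC)$,
and this loop is homologous to a rational combination of loops on curves.
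Thus every class comes from a graph of curves.

Take the union of such graphs for a basis of $H_1(\cY;\bQ)$,
together with a curve through the base point.
Since $|\cY|$ is connected, finitely many further curves and edges
make this graph geometrically connected.
\end{proof}

\begin{proposition}\label{prop:s}
Let $E\in\SH(k)$, and suppose that $\cG=(\Omega^\infty E)^\circ$ is compact.
Then there are a 1-motive $L_1$ and a pointed map $s\colon L_1\to\cG$
that is surjective on $H_1(-;\bQ)$.
\end{proposition}
\begin{proof}
Take $\gamma\colon\Gamma\to\cG$ from lemma \ref{lm:graph}
and an equivalence $\beta\colon\rM(\Gamma)_\bQ\to M_1(L_1)$.
The adjoint of $\beta$ is a pointed map $\Gamma\to(L_1)_\bQ$.
Since $\Gamma$ is compact, after multiplying $\beta$ by a positive integer
we may assume that this adjoint comes from a pointed map $j\colon\Gamma\to L_1$.

By (R1) the spectrum $E_\bQ$ is a rational motive.
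So the composite $\Gamma\to\cG\to\Omega^\infty E_\bQ$ is adjoint to a morphism
$\alpha\colon\rM(\Gamma)_\bQ\to E_\bQ$. Consider
$$L_1\longrightarrow(L_1)_\bQ\xrightarrow{\ \Omega^\infty(\alpha\beta^{-1})\ }
(\Omega^\infty E)_\bQ .$$
Its composite with $j$ is the image of $\gamma$.
Since $L_1$ is compact, this map factors through a finite stage of the colimit.
Since $\Gamma$ is compact, the homotopy on $\Gamma$ exists at a finite stage too.
We obtain a pointed map $s\colon L_1\to\Omega^\infty E$ and an integer $m\geq1$ such that
$s\circ j\simeq m\cdot\gamma$.

The space $L_1$ is geometrically connected, so $s$ lands in $\cG$.
Multiplication by $m$ on $\cG$ induces multiplication by $m$ on $H_1(\cG)$.
Hence $s$ is surjective on $H_1(-;\bQ)$.
\end{proof}

\section{Compact groups with contractible realization}\label{sect:group}

\begin{theorem}\label{th:group}
Let $\cN$ be a group in $\HH(k)$ whose underlying space is compact.
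If $|\cN|$ is contractible, then $\Sigma^\infty_+\cN\to\one$ is an equivalence in $\SH(k)$.
\end{theorem}

Recall that a motive is \emph{effective} if it lies in the localizing subcategory of $\DM(k)$
generated by the motives of smooth schemes.
We write $\bZ$ for the unit of $\DM(k)$ and $B^\vee$ for the dual of $B$.

\begin{proposition}\label{prop:dual}
Under the assumptions of theorem \ref{th:group}, the motive $M(\cN)^\vee$ is effective.
\end{proposition}
\begin{proof}
Put $B=M(\cN)$. This is a dualizable Hopf algebra with involutive antipode
in the homotopy category of $\DM(k)$, where idempotents split.
We apply the Larson--Sweedler theorem in the form valid in such categories
\cite[Section 3]{BKLT}.
It says that $B^\vee$ is a Hopf module over $B$,
that its coinvariants form a direct summand $J$ of $B^\vee$, and that
\begin{equation}\label{eq:LS}
B^\vee\simeq B\otimes J .
\end{equation}

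The realizations of $B$ and $B^\vee$ are $\bZ$ in degree zero.
By \eqref{eq:LS} so is the realization of $J$.
Hence the inclusion $J\to B^\vee$ and the projection $B^\vee\to J$ realize to isomorphisms.
So do the maps $\bZ\to B^\vee$ and $B^\vee\to\bZ$ dual to the counit and the unit.
The composite
$$\bZ\to B^\vee\to J\to B^\vee\to\bZ$$
is an element of $\Hom_{\DM(k)}(\bZ,\bZ)=\bZ$ whose realization is invertible.
So it equals $\pm1$, and $\bZ$ is a direct summand of $J$.

By \eqref{eq:LS}, $B$ is then a direct summand of $B^\vee$.
Dualizing, $B^\vee$ is a direct summand of the effective motive $B$.
\end{proof}

\begin{proposition}\label{prop:constant}
Let $Q\in\DM(k)$ be a compact motive such that $Q$ and $Q^\vee$ are both effective.
If the Betti realization of $Q$ is zero, then $Q=0$.
\end{proposition}
\begin{proof}
For smooth $Y$ the group $\Hom(M(Y)[i],\bZ)=H^{-i}_{Nis}(Y,\bZ)$ is $\bZ^{\pi_0Y}$ for $i=0$,
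and it is zero otherwise.
Let $X$ be smooth and connected. Then $\pi_0(X\times Y)=\pi_0Y$, so the map
$$\Hom(R[i],\bZ)\to\Hom(M(X)\otimes R[i],\bZ)$$
is bijective for $R=M(Y)$ and all $i$. Hence it is bijective for every effective $R$.
For $R=Q^\vee$ this says that
$$\Hom(\bZ[i],Q)\xrightarrow{\ \sim\ }\Hom(M(X)[i],Q).$$

Let $C=\operatorname{RHom}(\bZ,Q)\in D(\bZ)$, regarded as a constant motive.
We have shown that the evaluation map $C\to Q$ induces a bijection on $\Hom(M(X)[i],-)$
for all connected smooth $X$ and all $i$.
Both motives are effective, so $C\simeq Q$.
The realization of the constant motive $C$ is the complex $C$ itself. Thus $Q=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:group}]
By proposition \ref{prop:dual}, the motive $\rM(\cN)$ satisfies the assumptions of
proposition \ref{prop:constant}. So it is zero.
By Bachmann's theorem \cite{Ba}, over a field of characteristic zero and finite
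$2$-cohomological dimension a compact motivic spectrum with zero motive is zero.
Hence the reduced suspension spectrum of $\cN$ vanishes.
\end{proof}

\section{Compact subobjects of a point}\label{sect:sieve}

\begin{theorem}\label{th:sieve}
Let $\cP\in\HH(K)$ be a compact space such that $\cP\to\Spec K$ is a monomorphism.
Suppose that $\cP(K')\neq\emptyset$ for a finite extension $K'/K$.
Then $\Sigma^\infty_+\cP\to\one$ is an equivalence in $\SH(K)$.
\end{theorem}
\begin{proof}
Put $e=\Sigma^\infty_+\cP$ and let $f$ be the cofibre of $e\to\one$.
The projections $\cP\times\cP\to\cP$ are equivalences, so $e\otimes f=0$.
The spectrum $f$ is compact, hence dualizable,
and $f^\vee$ is a retract of $f^\vee\otimes f\otimes f^\vee$.
Therefore $f^\vee\otimes e=0$, and
$$\Hom(f,e[1])=\Hom(\one,f^\vee\otimes e[1])=0 .$$
So the triangle splits, and $e$ is the image of an idempotent endomorphism of $\one$.

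By Morel's theorem \cite{Mo2} the endomorphism ring of $\one$ is the Grothendieck--Witt ring
$GW(K)$. Its ideal of elements of rank zero is generated by the classes $\langle a\rangle-1$.
These have square zero, because $-1$ is a square in $K$.
So the only idempotents of $GW(K)$ are $0$ and $1$.
Finally, $\cP_{K'}\simeq\Spec K'$, so $e\neq0$. Hence $f=0$.
\end{proof}

\section{Classification of compact infinite loop spaces}\label{sect:main}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $E\in\SH(k)$ and suppose that $\Omega^\infty E$ is compact.
Then the group $F=\pi_0|\Omega^\infty E|$ is finite.
There is a 1-motive $L$, unique up to isomorphism, with an equivalence of groups
$(\Omega^\infty E)^\circ\simeq L$, and $\Omega^\infty E\simeq F\times L$ as a motivic space.

Conversely, for every finite abelian group $F$ and every 1-motive $L$,
the space $F\times L$ is a compact infinite loop space.
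\end{theorem}

Fix $E$ as in the theorem and put $\cG=(\Omega^\infty E)^\circ$.
This is a retract of $\Omega^\infty E$, so it is compact.
Choose
$$L_1\xrightarrow{\ s\ }\cG\xrightarrow{\ \varphi\ }L=[A/\Lambda]$$
by propositions \ref{prop:phi} and \ref{prop:s}.
By lemma \ref{lm:rigid} the composite $\psi=\varphi s$ is a morphism of 1-motives,
and it is surjective.
For $x\in L(K)$ let $\cP_x\in\HH(K)$ be the fibre of $\varphi_K$ over $x$.
The fibre $\cN=\cP_0\in\HH(k)$ is a group, because $\varphi$ is a homomorphism.

\begin{lemma}\label{lm:fibres}
All fibres $\cP_x$ are compact, and $|\cN|$ is contractible.
\end{lemma}
\begin{proof}
Let $\cZ_x$ be the fibre over $x$ of the map
$$\cG_K\times L_{1,K}\to L_K,\qquad(g,l)\mapsto\varphi(g)+\psi(l)=\varphi(g+s(l)).$$
It is the pullback of $\psi$ along $x-\varphi\colon\cG_K\to L_K$,
so it is compact by proposition \ref{prop:basechange}.
On the other hand, the automorphism $(g,l)\mapsto(g+s(l),l)$ of $\cG_K\times L_{1,K}$
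gives an equivalence
$$\cZ_x\simeq\cP_x\times L_{1,K}$$
over $L_{1,K}$. So $\cP_x$ is a retract of $\cZ_x$, and it is compact.

Now take $K=k$ and $x=0$. The map $|-\varphi|$ is an equivalence.
By the second part of proposition \ref{prop:basechange},
so is the projection $|\cZ_0|\to|L_1|$.
This is the projection $|\cN|\times|L_1|\to|L_1|$, hence $|\cN|$ is contractible.
\end{proof}

\begin{lemma}\label{lm:mono}
The map $\varphi$ is a monomorphism.
\end{lemma}
\begin{proof}
By lemma \ref{lm:fibres} and theorem \ref{th:group},
the reduced suspension spectrum of $\cN$ is zero.
So every pointed map $\cN\to\Omega^\infty E$ is null.
Since $\cG$ is a pointed retract of $\Omega^\infty E$, the map $\cN\to\cG$ is null too.

By the fibre sequence $\Omega L\to\cN\to\cG$,
the identity of $\cN$ factors through the constant sheaf $\Omega L=\Ker u$.
A pointed map from $\cN$ to a constant sheaf of sets is trivial by lemma \ref{lm:components}.
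So $\cN$ is contractible.
A homomorphism of groups with contractible fibre is a monomorphism.
\end{proof}

\begin{lemma}\label{lm:epi}
The map $\pi_0\cG(K)\to\pi_0L(K)$ is surjective for every finitely generated extension $K/k$.
\end{lemma}
\begin{proof}
Let $x\in L(K)$.
By lemmas \ref{lm:fibres} and \ref{lm:mono}, $\cP_x$ is a compact subobject of $\Spec K$.
The point $x$ lifts to $A(K)$, and then to $A_1(K')$ for a finite extension $K'/K$.
Applying $s$ gives a point $p\in\cP_x(K')$.
So $\Sigma^\infty_+\cP_x\simeq\one$ by theorem \ref{th:sieve}.

Consequently the map $\cP_x\to\cG_K\subset\Omega^\infty E_K$ extends to a point
$g\in(\Omega^\infty E)(K)$.
Over $K'$ this point is homotopic to the image of $p$.
Hence $g$ lies in $\cG(K)$, and $\varphi(g)$ and $x$ agree in $\pi_0L(K')$.
The map $A(K)/u(\Lambda)\to A(K')/u(\Lambda)$ is injective,
so they agree in $\pi_0L(K)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
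The group $F$ is finite, because $|\Omega^\infty E|$ is finitely dominated.
Each summand of $\Omega^\infty E$ in lemma \ref{lm:components} receives a map from a non-empty
smooth scheme, so it has a $k$-point.
Translation by these points gives $\Omega^\infty E\simeq F\times\cG$.

By lemma \ref{lm:mono}, to see that $\varphi$ is an equivalence it suffices to show that
the cokernel $Q$ of the injective map of Nisnevich sheaves $\pi_0\cG\to\pi_0L$ is zero.
The homotopy sheaves of a motivic spectrum are strictly $\affl$-invariant \cite{Mo1}.
This applies to $\pi_0L$ and to $\pi_0\Omega^\infty E$.
By the five lemma it also applies to the kernel $\pi_0\cG$ of the epimorphism
$\pi_0\Omega^\infty E\to F$, and then to $Q$.
For a connected smooth $X$, the sections of a strictly $\affl$-invariant sheaf over $X$
inject into its sections over $k(X)$ \cite{Mo1}.
By lemma \ref{lm:epi}, $Q$ vanishes on all such fields. So $Q=0$.

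The uniqueness of $L$ follows from part 3) of lemma \ref{lm:rigid}.
The converse was noted for $L$ in section \ref{sect:1mot},
and $F$ is the infinite loop space of a constant motive.
\end{proof}

Together with lemma \ref{lm:rigid}, the theorem gives a description of 1-motives
in terms of homotopy theory alone.

\begin{corollary}
The category of 1-motives over $k$ is equivalent to the full subcategory of pointed motivic
spaces spanned by the compact geometrically connected infinite loop spaces.
\end{corollary}

\begin{corollary}\label{cor:sheaves}
Let $G$ be a strictly $\affl$-invariant sheaf over $k$ that admits framed transfers.
Then $G$ is a compact motivic space if and only if $G\simeq F\times A/\Lambda$
as a sheaf of groups, where $F$ is a finite abelian group, $A$ is a semi-abelian variety,
and $\Lambda\subset A(k)$ is a free subgroup of finite rank.
\end{corollary}
\begin{proof}
By \cite{BY}, $G=\Omega^\infty E$ for a homotopy module $E$. Suppose that $G$ is compact.
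Theorem \ref{th:main} gives $G^\circ\simeq[A/\Lambda]$.
Since $G$ is discrete, $\Ker u=0$.
So $G$ is an extension of a finite group $F$ by the sheaf $A/\Lambda$.
The group $A(k)/\Lambda$ is divisible, so the extension splits on $k$-points,
and therefore as an extension of sheaves.
The converse is part of theorem \ref{th:main}.
\end{proof}

\begin{corollary}\label{cor:varieties}
A connected smooth variety $X$ over $k$ is equivalent to a motivic infinite loop space
if and only if its Albanese morphism $X\to\Alb X$ is a motivic equivalence.
\end{corollary}
\begin{proof}
Suppose that $X$ is an infinite loop space.
By theorem \ref{th:main} there is a motivic equivalence $X\to[A/\Lambda]$.
It lifts to $A$, so $\Lambda=0$ by \eqref{eq:H1}.
Semi-abelian varieties are $\affl$-invariant sheaves.
Hence every morphism from $X$ to a semi-abelian variety factors uniquely through the motivic
equivalence $X\to A$, which is therefore the Albanese morphism.
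The converse is clear.
\end{proof}

\begin{remark}\label{rm:exotic}
In theorem \ref{th:sieve} the space $\cP$ need not have a $K$-point,
which is why lemma \ref{lm:epi} uses the infinite loop structure.
Let $K'/K$ be any Galois extension with group $A_5$.
This group acts without fixed points on a finite acyclic $2$-complex
on which every proper subgroup has acyclic fixed set (see \cite{OS}).
Let $Z$ be the join of two copies of this complex.
Then $Z^{A_5}=\emptyset$, and $Z^H$ is contractible for every proper subgroup $H$.

Replace each orbit $A_5/H$ in $Z$ by $\Spec(K')^H$. This gives a compact motivic space $\cP$.
Its value on a connected smooth $X$ is $Z^{H}$, where $H$ is the Galois group of
$K'\cdot K(X)$ over $K(X)$.
Thus $\cP(X)$ is empty if $X_{K'}$ is connected, and it is contractible otherwise.

The sheaf $\Spec K\amalg\cP$ is a subsheaf of groups of the constant sheaf $\bZ/2$.
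It is $\affl$-invariant and birational, hence strongly $\affl$-invariant, and it is compact.
It is not an \'etale sheaf.
So over non-closed fields a full answer to \cite[Question 22]{As}
has to include such examples.
\end{remark}

\end{document}
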